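\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indic}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Ballistic annihilation need not cool down]{Ballistic annihilation with continuous velocities need not cool down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
Particles are placed on the line by a Poisson process, receive independent velocities with a symmetric density, and destroy each other in pairs when they meet. Rey, Droz and Piasecki conjectured in 1998 that all densities which are regular and nonzero near the origin lead to the same long-time behaviour: velocities shrink to $0$, and the density of particles decays with a universal exponent close to $0.8$. We disprove this conjecture. Our densities have an arbitrary symmetric shape near the origin and integrable power singularities at $\pm1$. For them, the velocities of the remaining particles converge to $\pm1$, and the rate of decay is slightly faster than $t^{-1/2}$ and depends on the singularity.}

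\

\textit{The proofs below are self-contained. A longer account of the model and of its history can be found in~\cite{HST}.}

In \emph{ballistic annihilation}, particles start from a Poisson process of intensity $1$ on the real line, with i.i.d.\ velocities of law $\mu$. Each one moves at constant velocity until it meets another, and then both disappear. Let $n(t,I)$ be the density of particles that are alive at time $t$ and have velocity in $I$, and let $n(t)=n(t,\mathbb R)$.

For discrete $\mu$, the outcome depends on the details of the law. With velocities $\pm1$, $n(t)$ is of order $t^{-1/2}$~\cite{EF}. If a proportion $p$ of static particles is added, the moving ones prevail exactly when $p<1/4$; this was predicted in~\cite{KRL} and proved in~\cite{ST,HST}. When $\mu$ has a symmetric density, the accepted picture is different. Fast particles collide more often than slow ones, so the system should cool down. Ben-Naim, Redner and Leyvraz~\cite{BRL} predicted that $n(t)\approx t^{-\alpha}$ and that typical speeds are of order $t^{-\beta}$, where $\alpha+\beta=1$ and both exponents are determined by the behaviour of $\mu$ at small velocities. Rey, Droz and Piasecki~\cite{RDP} conjectured that all continuous symmetric distributions that are regular near the origin, with a finite nonzero density at $0$, form a single universality class. In this class the rescaled velocity distribution would converge to a Gaussian, and their simulations gave $\alpha\approx0.785$. See also~\cite{T,PTD}. We know of no published rigorous result on the rate of decay when $\mu$ has a density.

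We show that the conjecture is false, and that the system may not cool down at all.

\begin{theorem}\label{thm:main}
Let $0<b<1$ and $0<p<\frac1{2e}$. There are $s_0>0$ and $C<\infty$ with the following property. Let $\sigma$ be any symmetric probability density supported in $[-b,b]$, let $0<s\le s_0$, and let $\mu$ have density
\[p\,\sigma(v)+\frac{1-p}2\,s\,(|v|-1)^{s-1}\indic_{\{1<|v|<2\}}.\]
Then, as $t\to\infty$:
\begin{enumerate}[\rm(a)]
\item $n(t,\cdot)/n(t)$ converges weakly to $\frac12(\delta_{-1}+\delta_1)$, and $n(t,[-1,1])=O(1/t)$;
\item $n(t)=O(t^{-1/2-s/2})$ and $1/n(t)=O(t^{1/2+Cs})$.
\end{enumerate}
\end{theorem}

For example, one particle in six may have a velocity uniform on $[-\frac12,\frac12]$. These slow particles become negligible, so that $\beta=0$ while $\alpha$ is close to $\frac12$. By (b), laws that coincide on $[-1,1]$ display infinitely many different rates of decay. The introduction of~\cite{RDP} asks for regularity near the origin only, and this is the statement we refute. If regularity is demanded on the whole line, the question remains open: our densities are unbounded at $\pm1$.

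The proof has three parts. Section~\ref{sec:identities} factorizes a finite configuration along lines that no particle touches, which yields exact identities for any atomless law. Section~\ref{sec:slow} deduces from them that a finite system, however long, has at most one slow survivor on average, and then proves the theorem. This requires knowing that the fast particles do not thin each other out too quickly. That estimate is established in Section~\ref{sec:edge}, by an induction over time scales.

\section{Exact identities}\label{sec:identities}

In this section $\mu$ is any symmetric atomless law on $[-2,2]$. Almost surely no three free trajectories meet at a point, and speeds are bounded, so the dynamics is well defined. The \emph{system on an interval} is obtained by deleting at time $0$ all particles outside that interval. Trajectories are stopped at annihilation.

For $t\in(0,\infty]$, call $x$ a \emph{$(v,t)$-cut} if no trajectory meets the line $r\mapsto x+vr$ at a time $r\le t$. This happens if and only if it happens both for the system on the left of $x$ and for the system on the right of $x$. In that case the two systems evolve separately up to time $t$. This independence is the basis of Piasecki's analysis~\cite{P}.

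For $\lambda>0$, the \emph{$\lambda$-system} is the system on $[0,L]$, where $L$ is an independent exponential variable of rate $\lambda$. Its number $N$ of particles satisfies $\E[(-1)^N]=\frac\lambda{\lambda+2}$. For this system, put
\[f^\lambda_t(v)=\P(0\text{ is a $(v,t)$-cut}),\qquad
F^\lambda_t(v)=\frac{\lambda+2}\lambda\,\E\big[(-1)^N;\,0\text{ is a $(v,t)$-cut}\big].\]
Define $g^\lambda_t(v)$ and $G^\lambda_t(v)$ in the same way with $L$ in place of $0$, so that $g^\lambda_t(v)=f^\lambda_t(-v)$. The function $g^\lambda_t(v)$ is nondecreasing in $v$ and nonincreasing in $t$.

Let $K_t(v;y)$ be the probability that, in the system on $[0,y]$, all particles are annihilated by time $t$ and both $0$ and $y$ are $(v,t)$-cuts. It is nondecreasing in $t$. Let
\[\kappa^\lambda_t(v)=\int_0^\infty e^{-\lambda y}K_t(v;y)\,dy.\]
For $t<\infty$ we also allow $\lambda=0$ in $f$, $g$ and $\kappa$, and then omit the superscript. Thus $f_t$ and $g_t$ refer to half-lines, and they are positive. By the Mecke formula,
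\[n(t,dv)=h_t(v)\,\mu(dv),\qquad\text{where }h_t(v)=f_t(v)g_t(v).\]

\begin{proposition}\label{prop:identities}
The velocities of the particles that survive forever in the $\lambda$-system form a Poisson process. Its intensity is $\rho^\lambda(dv)=\kappa^\lambda_\infty(v)\mu(dv)$ and has total mass $\frac12\log(1+2/\lambda)$. Moreover, for every $v$,
\begin{gather*}
F^\lambda_\infty(v)=f^\lambda_\infty(v)\,e^{2\rho^\lambda(-\infty,v)},\qquad
G^\lambda_\infty(v)=g^\lambda_\infty(v)\,e^{2\rho^\lambda(v,\infty)},\\
\kappa^\lambda_\infty(v)=\frac{f^\lambda_\infty(v)g^\lambda_\infty(v)}\lambda=\frac{F^\lambda_\infty(v)G^\lambda_\infty(v)}{\lambda+2}.
\end{gather*}
\end{proposition}

The law of the total number of survivors in a finite system is due to Broutin and Marckert~\cite{BM}. Our argument imitates the Wiener--Hopf factorization of a random walk at its minimum~\cite[Chapter XII]{F}. The next lemma supplies the substitute for that minimum.

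\begin{lemma}\label{lem:cut}
For each $v$, the system on $[0,L]$ almost surely has a $(v,\infty)$-cut in $[0,L]$.
\end{lemma}

Fix $v$ and $t$. The \emph{shadow} of a particle is the set of points $x$ whose line of slope $v$ meets its trajectory by time $t$. It is a closed interval containing the starting point of the particle, and the cuts are the points outside all shadows. Group the particles according to the connected components of the union of the shadows. Different groups evolve separately up to time $t$, and by Lemma~\ref{lem:cut} no component contains both $0$ and $L$. Hence $[0,L]$, with its particles, splits uniquely into three parts:
\begin{itemize}
\item a \emph{left end}, which is the trace of the component of $0$ (void if $0$ is a cut);
\item an alternating sequence of empty gaps and of components, called \emph{blocks}, which begins and finishes with a gap;
\item a \emph{right end}, defined symmetrically.
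\end{itemize}
Conversely, any such pieces can be concatenated.

Give each piece its Poisson weight: $e^{-y}$ if it has length $y$, times Lebesgue measure for the positions of its particles and $\mu$ for their velocities. Blocks are taken up to translation. We write $\Pi=\Pi^v_t$ for the resulting measure on blocks, and $|\xi|$ for the length of a block $\xi$.

Now multiply the weight of each piece of length $y$ by $e^{-\lambda y}$. Let $W_-$, $R=R^\lambda_t(v)$ and $W_+$ be the total weights of the three parts, a void end having weight $1$. Summing over all configurations, then over those with a void left or right end, gives
\begin{equation}\label{eq:WH}
\frac1\lambda=W_-RW_+,\qquad \frac{f^\lambda_t}\lambda=RW_+,\qquad\frac{g^\lambda_t}\lambda=W_-R.
\end{equation}
Therefore
\begin{equation}\label{eq:R}
W_-=\frac1{f^\lambda_t(v)},\qquad W_+=\frac1{g^\lambda_t(v)},\qquad R^\lambda_t(v)=\frac{f^\lambda_t(v)g^\lambda_t(v)}\lambda .
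\end{equation}
In particular $f^\lambda_t$ and $g^\lambda_t$ are nondecreasing in $\lambda$, while $R^\lambda_t$ is nonincreasing.

\begin{proof}[Proof of Proposition~\ref{prop:identities}]
Take $t=\infty$. Almost surely no particle has velocity $v$. The survivors with velocity below $v$ are then exactly those of the left end, and the survivors with velocity above $v$ are those of the right end. The middle part has no survivor, so $R=\kappa^\lambda_\infty(v)$.

The two ends are independent, since weights multiply. As this holds for each $v$, the numbers $S(I)$ of survivors with velocities in disjoint intervals $I$ are independent. A particle survives when its starting point is a cut for the other particles, so the Mecke formula shows that $S$ has intensity $\lambda^{-1}f^\lambda_\infty g^\lambda_\infty\,\mu=\rho^\lambda$. This measure is atomless and $S$ is simple, so $S$ is a Poisson process. In particular $\E[(-1)^{S(I)}]=e^{-2\rho^\lambda(I)}$. Since $S(\mathbb R)$ and $N$ have the same parity, this gives the total mass.

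Next attach a factor $-1$ to each particle. This leaves $R$ unchanged, and turns $W_\pm$ into signed sums $\widetilde W_\pm$. The identities~\eqref{eq:WH} become
\[\frac1{\lambda+2}=\widetilde W_-R\widetilde W_+,\qquad\frac{F^\lambda_\infty}{\lambda+2}=R\widetilde W_+,\qquad\frac{G^\lambda_\infty}{\lambda+2}=\widetilde W_-R.\]
Hence $\widetilde W_-=1/F^\lambda_\infty$ and $R=F^\lambda_\infty G^\lambda_\infty/(\lambda+2)$. Finally, $S(-\infty,v)$ has the parity of the number of particles in the left end. So
\[e^{-2\rho^\lambda(-\infty,v)}=\lambda\widetilde W_-RW_+=f^\lambda_\infty/F^\lambda_\infty,\]
and the formula for $G$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
By a change of frame, assume $v=0$. Let $U$ be the union of the shadows of the left-moving particles. If $0\notin U$, then $0$ is a cut. Otherwise let $y$ be the right endpoint of the component of $0$ in $U$. It is the starting point of a left-moving particle, so $y<L$, and the points just to the right of $y$ are not in $U$.

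If these points are not cuts, some right-moving particle starts at $x\in[0,y)$ and travels beyond $y$. Since $x\in U$, some left-moving particle starts at $x'\in(x,y]$ and reaches $x$. These two particles would have passed through each other, which is impossible.
\end{proof}

We record two more tools. A block is \emph{dead} if all its particles are annihilated by time $t$, and \emph{alive} otherwise. The weight of a dead block does not change when $t$ increases.

\begin{lemma}\label{lem:blocks}
Fix $v$ and $t<\infty$. Then $\Pi$ is a probability measure, $\kappa_t=1/\Pi(\mathrm{alive})<\infty$, and
\[\Pi\big[1-e^{-\lambda|\xi|}\big]\le\frac1{R^\lambda_t},\qquad
\Pi(|\xi|\ge y)\le\frac2{R^{1/y}_t},\qquad
\int_y^\infty K_t(v;z)\,dz\le\frac{2\kappa_t^2}{R^{1/y}_t}.\]
In the system on the whole line, blocks occur with intensity $h_t(v)\Pi$. In particular, $h_t(v)\,y\,\Pi(|\xi|\ge y)\le1$, and
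\begin{equation}\label{eq:alive}
\Pi(\xi\text{ has a particle alive at time $t$ with velocity in }I)\le \frac{n(t,I)}{h_t(v)}.
\end{equation}
\end{lemma}

\begin{proof}
A gap has total weight $1/(1+\lambda)$. Summing geometric series,
\[\frac1{R^\lambda_t}=1+\lambda-\Pi\big[e^{-\lambda|\xi|}\big],\qquad\frac1{\kappa^\lambda_t}=1+\lambda-\Pi\big[e^{-\lambda|\xi|};\mathrm{dead}\big].\]
By~\eqref{eq:R}, $R^\lambda_t\to\infty$ as $\lambda\to0$. So $\Pi$ has mass $1$, the first inequality holds, and $1/\kappa_t=\Pi(\mathrm{alive})$. This last quantity is positive because one-particle blocks are alive. We also get $1/\kappa_t^\lambda-1/\kappa_t\le1/R^\lambda_t$, whence $\kappa_t-\kappa^\lambda_t\le\kappa_t^2/R^\lambda_t$. The two tail bounds follow, as $1-e^{-1}>\frac12$.

On the whole line, cuts have positive density and a finite range of dependence, so all components are bounded. A block $\xi$ occupies $[x,x+|\xi|]$ when three independent events occur: this interval contains exactly $\xi$, the point $x$ is a cut for the system on its left, and $x+|\xi|$ is a cut for the system on its right. This gives the intensity $g_tf_t\Pi$. The last two claims follow because blocks are disjoint.
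\end{proof}

For $u<v$, draw the line of slope $v$ from $0$ and the line of slope $u$ from $y>0$. Let $T(v,u;y)$ be the probability that no trajectory of the system on $(0,y)$ touches either line before the lines meet. All particles are then annihilated inside the triangle so formed. Comparing this triangle with a strip, we see that
\begin{equation}\label{eq:TK}
T(v,u;y)\le K_t(w;y)\qquad\text{if }u\le w\le v\text{ and }t\ge \frac y{v-u}.
\end{equation}

\begin{lemma}\label{lem:hit}
Writing $r=y/(v-u)$, we have
\begin{align*}
f^\lambda_t(v)&=1-\int_{u<v}\mu(du)\int_0^{(v-u)t}e^{-\lambda y}\,T(v,u;y)\,f^\lambda_r(u)\,dy,\\
F^\lambda_t(v)&=1+\int_{u<v}\mu(du)\int_0^{(v-u)t}e^{-\lambda y}\,T(v,u;y)\,F^\lambda_r(u)\,dy.
\end{align*}
Moreover $F^\lambda_t\ge1$, $F^\lambda_t$ is nondecreasing in $t$, and $F^\lambda_t(u)\le eF^{1/t}_t(u)$ for $u\in[-2,-1]$ and $t<\infty$.
\end{lemma}

\begin{proof}
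The line of slope $v$ is first hit by a particle of velocity $u$ started at $y$ exactly when $L>y$, the triangle event occurs on $(0,y)$, and the system beyond $y$ does not touch this particle before time $r$. The Mecke formula gives the first equation. On this event $(0,y]$ contains an odd number of particles, which gives the second.

For $t<\infty$, iterate the second equation. This expresses $F^\lambda_t(v)$ as a sum of nonnegative integrals over $v=u_0>u_1>\dots>u_k$ and $t\ge r_1\ge\dots\ge r_k$. The remainder tends to $0$, because $F$ is bounded and the ordering of the times produces a factor $1/k!$. The parameter $\lambda$ appears only through $e^{-\lambda\sum y_i}$, where $\sum y_i=\sum(u_{i-1}-u_i)r_i\le(v+2)t$. The remaining claims follow, and $F^\lambda_t\to F^\lambda_\infty$ by dominated convergence.
\end{proof}

\section{A priori bounds on slow particles}\label{sec:slow}

From now on $\mu$ is the law of Theorem~\ref{thm:main}. Constants $c,C$ are positive and may change from line to line. Unless stated otherwise they depend only on $b$ and $p$, and in particular not on $s$. Let
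\[m(\lambda)=\rho^\lambda([-b,b])\]
be the mean number of slow survivors in the $\lambda$-system. It is continuous and nonincreasing in $\lambda$, and $m(1)\le p$. The main result of this section is the following.

\begin{proposition}\label{prop:slow}
If $s$ is small enough, then for all $\lambda\in(0,1]$ we have $m(\lambda)\le1$, and $\kappa^\lambda_\infty(v)\le7$ for $|v|\le b$.
\end{proposition}

The proof is a continuity argument in $\lambda$. It uses two consequences of the bound $m\le1$.

\begin{lemma}\label{lem:g}
If $\lambda\le1$ and $m(\lambda)\le1$, then $c\sqrt\lambda\le g^\lambda_\infty(-1)\le C\sqrt\lambda$.
\end{lemma}

The second consequence concerns the \emph{edge} velocity $-1$. Write fast negative velocities as $-1-x$, so that $x$ is distributed according to $\nu(dx)=\frac{1-p}2sx^{s-1}\indic_{(0,1)}(x)\,dx$. Note that $\int x\,\nu(dx)\le s$. Put
\[a^\lambda_t(x)=f^\lambda_t(-1-x),\qquad a^\lambda_t=a^\lambda_t(0).\]
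When no slope is indicated, $K_t(y)$, $\kappa_t$, $R^\lambda_t$, $\Pi_t$, $g_t$ and $h_t=a_tg_t$ refer to the slope $-1$. For $t\ge1$ define
\[\ell_t=\Big(\frac{t^s}{a_t}\Big)^{\frac2{1+2s}},\qquad x_t=\frac{\ell_t}t,\qquad M_t=x_t^s=\frac1{a_t\sqrt{\ell_t}}.\]
Informally, at time $t$ neighbouring particles are at distance $\ell_t$ and their speeds are within $x_t$ of $1$, while $M_t$ is the initial mass of this window of speeds. We write $\br z=\max(1,z)$.

\begin{proposition}\label{prop:edge}
There are $\eps\in(0,\frac1{10}]$ and $C_0\ge1$, depending only on $b$ and $p$, such that the following holds for small enough $s$. If $\lambda_0\le1$ and $m(\lambda_0)\le1$, then for $1\le t\le\lambda_0^{-1-\eps}$:
\begin{enumerate}[\rm(i)]
\item $t^s\le\ell_t\le2t^{4C_0s}$;
\item $\kappa_tM_t\le6$, and $a_t(x)\le2a_t\br{x/x_t}^{1/10}$ for all $x\ge0$;
\item $\int_y^\infty K_t\le CM_t^{-1}(\ell_t/y)^{2/5}$ for $0<y\le3t$, and $\Pi_t(|\xi|\ge y)\le CM_t(\ell_t/y)^{2/5}$ for $\ell_t\le y\le3t$.
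\end{enumerate}
\end{proposition}

Its proof occupies Section~\ref{sec:edge}.

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Choose $\delta\in(0,\frac14]$ such that $\frac e2(2+\delta)^2p<1$. We show that if $\lambda\le1$ and $m(\lambda)\le1$, then
\begin{equation}\label{eq:goal}
\kappa^\lambda_\infty(v)\le\tfrac e2(2+\delta)^2\qquad\text{for }|v|\le b.
\end{equation}
The right-hand side is less than $7$, and \eqref{eq:goal} forces $m(\lambda)<1$. The proposition then follows from the continuity of $m$.

Let $|v|\le b$. In the formula of Lemma~\ref{lem:hit} for $F^\lambda_\infty(v)$, let $I(v)$ be the contribution of $u\le-1$. For $u\in[-b,v)$, use~\eqref{eq:TK} with $w=u$. This gives
\[F^\lambda_\infty(v)\le1+I(v)+\int_{[-b,v)}F^\lambda_\infty\,d\rho^\lambda.\]
Suppose we know that $I(v)\le1+\delta$ for all such $v$. Gronwall's lemma gives $F^\lambda_\infty(v)\le(2+\delta)e^{\rho^\lambda[-b,v)}$, and by symmetry $G^\lambda_\infty(v)\le(2+\delta)e^{\rho^\lambda(v,b]}$. Then \eqref{eq:goal} follows from Proposition~\ref{prop:identities}.

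It remains to bound
\[I(v)=\int_{u\le-1}\mu(du)\int_0^\infty e^{-\lambda y}\,T(v,u;y)\,F^\lambda_r(u)\,dy,\qquad r=\frac y{v-u}\le\frac y{1-b}.\]
We split the integral at a length $Y_0\ge1$.

Consider first $y>Y_0$. A survivor with velocity below $u$ must cross the line of slope $u$ from $0$. So, for every $\lambda'>0$, we have $f^{\lambda'}_\infty(u)\le e^{-\rho^{\lambda'}(-\infty,u)}$. For $u<0$, Proposition~\ref{prop:identities} and symmetry then give
\[F^{\lambda'}_\infty(u)\le e^{\rho^{\lambda'}(-\infty,u)}\le(1+2/\lambda')^{1/4}.\]
With Lemma~\ref{lem:hit}, this yields $F^\lambda_r(u)\le e(1+2r)^{1/4}$ for $u\in[-2,-1]$.

Take $Y\ge Y_0$ and $t=2Y/(1-b)$. If $t\le\lambda^{-1-\eps}$, then \eqref{eq:TK} with $w=-1$ and Proposition~\ref{prop:edge} give, for small $s$,
\[\int_Y^{2Y}T(v,u;y)\,dy\le CM_t^{-1}(\ell_t/Y)^{2/5}\le CY^{-1/3}.\]
So $y\in[Y,2Y]$ contributes at most $CY^{-1/12}$ to $I(v)$. If instead $t>\lambda^{-1-\eps}$, then $\lambda Y\ge cY^{\eps/2}$. Using $T\le1$, the contribution is at most $CY^{5/4}\exp(-cY^{\eps/2})$. Summing over $Y=2^iY_0$, we can fix $Y_0$, depending only on $b$ and $p$, so that $y>Y_0$ contributes at most $\delta/2$.

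Now consider $y\le Y_0$, so that $r\le r_0=Y_0/(1-b)$. For $u\le-1$ we have $\int(u-u')_+\,\mu(du')\le s$. Lemma~\ref{lem:hit} with $T\le1$ therefore gives $f^\lambda_r(u)\ge1-sr$ and $F^\lambda_r(u)\le e^{sr}$. If $F^\lambda_r$ is replaced by $f^\lambda_r$ in $I(v)$, the integral becomes a probability. So the range $y\le Y_0$ contributes at most $e^{sr_0}/(1-sr_0)$, which is less than $1+\delta/2$ for small $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Let $\Lambda=\rho^\lambda([-2,-1])$. By symmetry, $e^{-2\Lambda-m(\lambda)}=(1+2/\lambda)^{-1/2}$. Since $G\ge1$, Proposition~\ref{prop:identities} gives
\[g^\lambda_\infty(-1)\ge e^{-2\Lambda-2m(\lambda)}\ge c\sqrt\lambda.\]
For the upper bound, there is $v\in[-b,b]$ with $\kappa^\lambda_\infty(v)\le m(\lambda)/p\le1/p$. Since $F\ge1$, this implies $G^\lambda_\infty(v)\le3/p$. Hence $g^\lambda_\infty(-1)\le g^\lambda_\infty(v)\le\frac3pe^{-2\Lambda}\le C\sqrt\lambda$.
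\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:slow}, Lemma~\ref{lem:g} holds for all $\lambda\le1$, and Proposition~\ref{prop:edge} holds for all $t\ge1$. In this proof multiplicative constants may also depend on $\sigma$.

\smallskip
\noindent{\it Slow particles.}
Fix $d\in(0,1-b)$ such that $\mu([v-d,v+d])\le\frac1{28}$ whenever $|v|\le b$. Let $H=\sup_{|v|\le b}h_t(v)$, and pick $v\in[-b,b]$ with $h_t(v)\ge H/2$. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:slow}, $\Pi^v_t(\mathrm{alive})\ge\frac17$.

By~\eqref{eq:alive}, the blocks having an alive particle with velocity in $[v-d,v+d]$ have mass at most $\frac1{14}$. Every other alive block has length at least $dt$. So $\Pi^v_t(|\xi|\ge dt)\ge\frac1{14}$, and Lemma~\ref{lem:blocks} gives $H\le28/(dt)$. Consequently
\begin{equation}\label{eq:slow}
n(t,[-1,1])\le C/t.
\end{equation}

\smallskip
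\noindent{\it The order of $g_t$.}
By the previous step, $g_t(-1)\le g_t(0)=\sqrt{h_t(0)}\le Ct^{-1/2}$. For a lower bound, let $\gamma(y)$ be the probability that $y$ is a $(-1,\infty)$-cut for the system on $[0,y]$. Speeds are at most $2$, so $\gamma(y)\le g_t(-1)$ for $y\ge3t$. By Lemma~\ref{lem:g},
\[\int_0^{3t}\gamma\le3et\,g^{1/(3t)}_\infty(-1)\le C\sqrt t.\]
It follows that
\[c\sqrt\lambda\le g^\lambda_\infty(-1)=\lambda\int_0^\infty e^{-\lambda y}\gamma(y)\,dy\le g_t(-1)+C\lambda\sqrt t.\]
Choosing $\lambda$ to be a small multiple of $1/t$ gives $g_t(-1)\ge ct^{-1/2}$. Thus $h_tM_t$ is of order $(t\ell_t)^{-1/2}$.

\smallskip
\noindent{\it Fast particles.}
Each alive block contains an alive particle, so $n(t)\ge h_t/\kappa_t\ge h_tM_t/6$. In the other direction, Proposition~\ref{prop:edge}(ii) and the monotonicity of $g_t(\cdot)$ give $n(t,[-1-x_t,-1])\le2h_tM_t$.

Now let $x_t\le x\le1$. Consider the particles with velocity below $-1-x$ that are alive at time $t$ and whose starting point is a $(-1,t)$-cut for the system on their right. They have density $a_t\int_{x'\ge x}g_t(-1-x')\,\nu(dx')$. Each of them starts at the right endpoint of a block of length at least $xt$. By Proposition~\ref{prop:edge}(iii), their density is therefore at most $Ch_tM_t(x_t/x)^{2/5}$. Using (ii) to pass from $a_t$ to $a_t(x')$ for $x'\le2x$, we obtain
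\begin{equation}\label{eq:fast}
n(t,[-1-2x,-1-x])\le Ch_tM_t\,(x_t/x)^{3/10}.
\end{equation}
Sum over dyadic $x$, use symmetry, and add~\eqref{eq:slow}. We conclude that
\[c\,(t\ell_t)^{-1/2}\le n(t)\le C\,(t\ell_t)^{-1/2}.\]
Part (b) now follows from Proposition~\ref{prop:edge}(i). Since $x_t\to0$, part (a) follows from \eqref{eq:slow}, \eqref{eq:fast} and symmetry.
\end{proof}

\section{Control of the edge}\label{sec:edge}

This section proves Proposition~\ref{prop:edge}. Cuts and blocks refer to the slope $-1$, and \emph{line $x$} means the line of slope $-1-x$ from the origin. By Lemma~\ref{lem:hit}, each $a_t(x)$ is $s$-Lipschitz in $t$. Hence $a_1\ge1-s$ and $1\le\ell_1\le2$ for small $s$.

We argue by continuity in $t$, using the conditions
\begin{equation}\label{eq:B}
\kappa_tM_t\le7,\qquad a_t(x)\le3a_t\br{x/x_t}^{1/10}\ \text{ for all }x\ge0,\qquad\ell_t\le3t^{1/3}.
\end{equation}
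Assume that $t\le\lambda_0^{-1-\eps}$ and that \eqref{eq:B} holds at all times in $[1,t]$. We show that it then holds at time $t$ with $6,2,2$ in place of $7,3,3$, and that (i) and (iii) hold as well. At $t=1$ the last two improved bounds are clear, and Step~6 will give the first one without any assumption. All the quantities in \eqref{eq:B} are continuous in $t$, uniformly in $x$, so this proves the proposition.

Each estimate below, stated at time $t$, holds equally at every time in $[1,t]$. The number $\eps\le\frac1{10}$ is chosen in Step~2, and the constants up to that point do not depend on it. The parameter $s$ is chosen last.

\medskip
\noindent{\it Step 1: long blocks are rare.}
For $\lambda\in[\lambda_0,1]$, \eqref{eq:R} and Lemma~\ref{lem:g} give $R^\lambda_t\ge ca_t/\sqrt\lambda$. Since $R^\lambda_t$ is nonincreasing in $\lambda$,
\[\frac1{R^{1/y}_t}\le CM_t\sqrt{\ell_t/y}\,\sqrt{\br{y\lambda_0}}\qquad\text{for }y\ge1.\]
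If $1/\lambda_0<y\le3t$, then $y\lambda_0\le3t^\eps$ and $y/\ell_t\ge\frac13t^{1/2}$. Hence
\begin{equation}\label{eq:tail}
\frac1{R^{1/y}_t}\le CM_t(\ell_t/y)^{1/2-\eps}\qquad\text{for }\ell_t\le y\le3t.
\end{equation}
Together with Lemma~\ref{lem:blocks} and $\kappa_tM_t\le7$, this proves (iii). It also shows that
\begin{equation}\label{eq:moment}
M_t\int_0^tK_t(y)\br{y/\ell_t}^\eta\,dy\le C
\end{equation}
for $\eta=\frac14$, and for $\eta=\frac12-2\eps$ with a constant that depends on $\eps$.

\medskip
\noindent{\it Step 2: $a_t$ decays slowly.}
Use Lemma~\ref{lem:hit} and \eqref{eq:TK}, and change variables to $y=xr$. In the half-line system, the probability that line $0$ is first hit at a time in $dr$, by a particle started in $dy$, is at most
\begin{equation}\label{eq:hit}
s\,K_r(y)\,(y/r)^s\,a_r(y/r)\,\indic_{\{y\le r\}}\,dy\,\frac{dr}r.
\end{equation}
For $r\ge1$ we have $(y/r)^s\le M_r\br{y/\ell_r}^s$. So \eqref{eq:B} and \eqref{eq:moment} give a constant $C_0\ge1$ such that
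\[\gamma_r:=-\frac{d\log a_r}{d\log r}\le C_0s\qquad\text{for almost every }r\in[1,t].\]
We now fix $\eps=1/(40C_0)$. The definition of $\ell_r$ gives $\frac{d\log\ell_r}{d\log r}=\frac{2(s+\gamma_r)}{1+2s}$. Thus, for $1\le r\le t$ and small $s$,
\begin{equation}\label{eq:scales}
\frac{a_r}{a_t}\le\Big(\frac tr\Big)^{C_0s},\qquad\Big(\frac tr\Big)^s\le\frac{\ell_t}{\ell_r}\le\Big(\frac tr\Big)^{4C_0s},\qquad\frac{x_t}{x_r}\le\Big(\frac rt\Big)^{1/2}.
\end{equation}
This proves (i), and $\ell_t\le2t^{1/3}$.

Let $A=\sup_{1\le r\le t}a_r(x_r)/a_r$, so that $A\le3$. If $x_t\le x\le x_1$, choose $r$ with $x_r=x$; then $a_t(x)\le a_r(x_r)\le Aa_r$. Since $a_t(x)$ is nondecreasing in $x$, and constant for $x\ge1$, \eqref{eq:scales} yields
\begin{equation}\label{eq:ratio}
a_t(x)\le Aa_t\br{x/x_t}^{2C_0s}\qquad\text{for all }x\ge0.
\end{equation}
From here on $5C_0s\le\eps$. It remains to prove that $\kappa_tM_t\le6$ and $A\le2$.

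\medskip
\noindent{\it Step 3: the effect of truncating the half-line.}
Let $q=\frac12-3\eps$. We claim that
\begin{equation}\label{eq:trunc}
a^\lambda_t\le a_t\big(1+C(\lambda\ell_t)^q\big)\qquad\text{for all }\lambda>0.
\end{equation}
Insert the inequality $f^\lambda_r\ge f_r$ in Lemma~\ref{lem:hit}. This shows that $a^\lambda_t-a_t$ is at most the integral of $1-e^{-\lambda y}\le(\lambda y)^q$ against the law of the first hit of line $0$, over $r\le t$. Times $r\le1$ contribute at most $s\lambda^q$. For later times use \eqref{eq:hit}, \eqref{eq:ratio}, and \eqref{eq:moment} with $\eta=q+\eps$. We get
\[a^\lambda_t-a_t\le Cs\lambda^q\Big(1+\int_1^ta_r\ell_r^q\,\frac{dr}r\Big).\]
By the choice of $\eps$, for small $s$,
\[\frac{d\log(a_r\ell_r^q)}{d\log r}=\frac{(1-6\eps)s-(6\eps+2s)\gamma_r}{1+2s}\ge\frac s2.\]
So the integral is at most $\frac2sa_t\ell_t^q$, and $1\le2a_t\ell_t^q$. This proves~\eqref{eq:trunc}.

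\medskip
\noindent{\it Step 4: short strips carry little weight.}
With $\theta=1/(8C_0)$, we claim that
\begin{equation}\label{eq:short}
M_t\int_0^yK_\infty\le C(y/\ell_t)^\theta\qquad\text{for }y\le\ell_t.
\end{equation}
Suppose first that $y=\ell_r$ for some $r\in[1,t]$, and put $\lambda=1/y$. By Step~3, $a^\lambda_\infty\le a^\lambda_r\le Ca_r$. As $\lambda_0\le3\lambda$, Lemma~\ref{lem:g} and monotonicity in $\lambda$ give $g^\lambda_\infty(-1)\le C\sqrt\lambda$. By Proposition~\ref{prop:identities},
\[\int_0^yK_\infty\le e\kappa^\lambda_\infty\le Ca_r\sqrt{\ell_r}=C/M_r.\]
Moreover \eqref{eq:scales} gives $M_t/M_r\le(r/t)^{s/2}\le(\ell_r/\ell_t)^\theta$, and \eqref{eq:short} follows. For $y<\ell_1$, use $\int_0^yK_\infty\le y$ and $M_t\le M_1(\ell_1/\ell_t)^\theta$.

\medskip
\noindent{\it Step 5: a lower bound on $\kappa_t$.}
A particle alive at time $t$, with velocity outside $[-1-x_t,-1]$, has a shadow of length at least $\min(x_t,1-b)\,t\ge c\ell_t$. By Lemma~\ref{lem:blocks} and \eqref{eq:tail}, blocks of such length have mass at most $C/R^{1/\ell_t}_t\le CM_t$. By~\eqref{eq:alive}, the other alive blocks have mass at most $\nu([0,x_t])\,a_t(x_t)/a_t\le3M_t$. Hence
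\begin{equation}\label{eq:lower}
1/\kappa_t=\Pi_t(\mathrm{alive})\le CM_t.
\end{equation}

\medskip
\noindent{\it Step 6: $\kappa_tM_t\le6$.}
Let $\zeta\in(0,\frac12]$ and $x\le\zeta x_t$. The number $\kappa_t$ is the total weight of the sequences of gaps and dead blocks. Call such a sequence, of length $y$, \emph{good} if $y>xt$ and no trajectory touches the line of slope $-1-x$ from $y$. We show that the good sequences have weight at least $\kappa_t/2$, provided that $\zeta$ is a small enough constant.

Suppose that this line is touched at a time in $(r,2r]$, where $r=2^{-i}t$ and $i\ge1$. Then the last block that is not dead by time $r$ ends within distance $2xr$ of $y$. The blocks that are dead by time $t$ but not by time $r$ have total weight $1/\kappa_r-1/\kappa_t\le1/\kappa_r$. Splitting the sequence at that last block, we see that the bad sequences have weight at most
\[\int_0^{xt}K_\infty+\kappa_t\sum_{i\ge1}\frac1{\kappa_r}\int_0^{2xr}K_\infty,\qquad r=2^{-i}t.\]
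By \eqref{eq:short}, \eqref{eq:lower} and \eqref{eq:scales}, the first integral is at most $C\zeta^\theta\kappa_t$, and a term of the sum with $r\ge1$ is at most $C\zeta^\theta(r/t)^{\theta/2}$. A term with $r<1$ is at most $2xr\le4\zeta r$, because $K_\infty\le1$ and $\kappa_r\ge\int_0^\infty e^{-y}dy=1$. So the bad weight is at most $\kappa_t/2$ for small $\zeta$. When $t=1$, these trivial bounds on $K_\infty$ and $\kappa$ suffice, and \eqref{eq:B} is not needed.

Now consider the half-line system. Suppose that a good sequence is followed by a particle of velocity $-1-x$, and that this particle is not touched from the right up to time $t$. Then line $0$ is not hit up to time $t$, and this particle is the leftmost one alive. There is at most one such particle, so
\[\frac{\kappa_t}2\int_0^{\zeta x_t}a_t(x)\,\nu(dx)\le a_t.\]
We have $a_t(x)\ge a_t$ and $\nu([0,\zeta x_t])\ge\frac25\zeta^sM_t$. Therefore $\kappa_tM_t\le5\zeta^{-s}$, which is at most $6$ for small $s$.

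\medskip
\noindent{\it Step 7: the rate at which line $x$ is hit.}
We claim that, for all $x\ge0$ and almost every $r\in[1,t]$,
\begin{equation}\label{eq:rate}
-r\,\partial_ra_r(x)\le Csa_r\br{x/x_r}^\eps.
\end{equation}
Let $\omega$ be the measure on $[0,\infty)$ that records the lengths of the left ends which do not touch line $x$ up to time $r$, each taken with its Poisson weight. Only the left end of a configuration can touch line $x$. So, as in~\eqref{eq:WH},
\[\int e^{-\lambda y}\,\omega(dy)=\frac{a^\lambda_r(x)}{a^\lambda_r}.\]
In particular $\omega$ has mass $|\omega|=a_r(x)/a_r$. By $a^\lambda_r(x)\ge a_r(x)$ and \eqref{eq:trunc}, we have $\omega([y,\infty))\le C|\omega|(\ell_r/y)^q$. Since $q>\frac14$, this and \eqref{eq:moment} give
\[M_r\int_0^r(\omega*K_r)(y)\br{y/\ell_r}^{1/4}\,dy\le C\,\frac{a_r(x)}{a_r}.\]
A configuration counted by $T(-1-x,-1-x-y/r;y)$ consists of such a left end, followed by gaps and blocks that are dead by time $r$. Lemma~\ref{lem:hit} therefore gives
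\[-r\,\partial_ra_r(x)\le s\int_0^r(\omega*K_r)(y)\,(x+y/r)^s\,a_r(x+y/r)\,dy.\]
By~\eqref{eq:ratio}, $(x+y/r)^sa_r(x+y/r)\le CM_ra_r\big(\br{x/x_r}\br{y/\ell_r}\big)^{3C_0s}$. Combine the last three bounds, and apply \eqref{eq:ratio} once more to $a_r(x)/a_r$. This proves~\eqref{eq:rate}.

\medskip
\noindent{\it Step 8: $A\le2$.}
Let $x=x_t$. The difference $a_t(x)-a_t$ is the probability that line $0$ is hit by time $t$ while line $x$ is not. Say that line $0$ is first hit at time $r$, by a particle of velocity $-1-x'$. The case $r>t/2$ has probability $a_{t/2}-a_t\le Csa_t$.

Suppose that $r\le t/2$ and $x'\ge2x$. The free trajectory of this particle reaches line $x$ at time
\[r'=\frac{rx'}{x'-x}\le r\Big(1+\frac{2x}{x'}\Big)\le t.\]
All particles on its left are already annihilated, so it must be hit from the right during $(r,r']$. In the formula of Lemma~\ref{lem:hit}, the factor $a_r(x')$ is thus replaced by $a_r(x')-a_{r'}(x')$. This is at most $2x/x'$ if $r<1$. If $r\ge1$, it is at most $C(x/x')\,a_r\br{x'/x_r}^\eps$, by~\eqref{eq:rate}.

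If $x'<2x$, we keep the factor $a_r(x')$, and bound it by $1$ when $r<1$ and by \eqref{eq:ratio} when $r\ge1$. Altogether, using~\eqref{eq:hit},
\[a_t(x)-a_t\le Csa_t+2\int\min(x',x)\,\nu(dx')+Cs\int_1^ta_rJ_r\,\frac{dr}r,\]
where
\[J_r=M_r\int_0^rK_r(y)\min\Big(1,\frac{xr}y\Big)\br{y/\ell_r}^{2\eps}\,dy.\]
By \eqref{eq:scales}, the middle term is at most $2\min(s,x_t)\le2\sqrt{sx_t}\le C\sqrt s\,a_t$.

To bound $J_r$, put $z=xr/\ell_r=x_t/x_r\le(r/t)^{1/2}$, and split the integral at $y=\sqrt z\,\ell_r$. The lower part is at most $Cz^{\theta/2}$ by~\eqref{eq:short}. The upper part is at most $C\sqrt z$ by~\eqref{eq:moment}. Hence $a_rJ_r\le Ca_t(r/t)^{\theta/4-C_0s}$. When $C_0s\le\theta/8$, the last term is therefore at most $Csa_t$.

We have shown that $a_t(x_t)\le(1+C\sqrt s)\,a_t$, and the same holds at all times in $[1,t]$. So $A\le2$ for small $s$. Then \eqref{eq:ratio} gives the improved form of the second condition in~\eqref{eq:B}, which completes the proof of Proposition~\ref{prop:edge}.\qed

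\medskip
\paragraph{\bf Remark.}
The singularity at $\pm1$ is what keeps the fast particles of each sign together. At every scale, only a fraction of order $s$ of them is fast enough to catch up with the others. We expect that a smooth density with two narrow peaks also fails to cool down, but this would require control of the dynamics inside a flat peak, which we do not have. For the same reason, Theorem~\ref{thm:main} says nothing about uniform or Gaussian velocities. We also have not shown that $\log n(t)/\log t$ converges. Finally, the constant $\frac1{2e}\approx0.184$ comes from Gronwall's lemma and is probably not optimal. The three-speed threshold of~\cite{ST,HST} suggests that, if $\sigma$ is to be arbitrary, it cannot be raised above $\frac14$.

\begin{thebibliography}{99}

\bibitem{BRL} E.~Ben-Naim, S.~Redner and F.~Leyvraz, Decay kinetics of ballistic annihilation, \emph{Phys. Rev. Lett.} 70 (1993), 1890--1893.

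\bibitem{BM} N.~Broutin and J.-F.~Marckert, The combinatorics of the colliding bullets, \emph{Random Structures Algorithms} 56 (2020); arXiv:1709.00789.

\bibitem{EF} Y.~Elskens and H.~L.~Frisch, Annihilation kinetics in the one-dimensional ideal gas, \emph{Phys. Rev. A} 31 (1985), 3812--3816.

\bibitem{F} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{HST} J.~Haslegrave, V.~Sidoravicius and L.~Tournier, Three-speed ballistic annihilation: phase transition and universality, \emph{Selecta Math.} 27 (2021); arXiv:1811.08709.

\bibitem{KRL} P.~L.~Krapivsky, S.~Redner and F.~Leyvraz, Ballistic annihilation kinetics: the case of discrete velocity distributions, \emph{Phys. Rev. E} 51 (1995); arXiv:cond-mat/9412072.

\bibitem{P} J.~Piasecki, Ballistic annihilation in a one-dimensional fluid, \emph{Phys. Rev. E} 51 (1995), 5535--5540.

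\bibitem{PTD} J.~Piasecki, E.~Trizac and M.~Droz, Dynamics of ballistic annihilation, \emph{Phys. Rev. E} 66 (2002); arXiv:cond-mat/0210083.

\bibitem{RDP} P.-A.~Rey, M.~Droz and J.~Piasecki, Search for universality in one-dimensional ballistic annihilation kinetics, \emph{Phys. Rev. E} 57 (1998); arXiv:cond-mat/9708138.

\bibitem{ST} V.~Sidoravicius and L.~Tournier, The ballistic annihilation threshold is $1/4$, arXiv:1808.10731 (2018).

\bibitem{T} E.~Trizac, Kinetics and scaling in ballistic annihilation, \emph{Phys. Rev. Lett.} 88 (2002); arXiv:cond-mat/0203300.

\end{thebibliography}

\end{document}
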